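\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=26mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.5em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ord}{ord}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}

\title[Nearly Gorenstein rings and powers]{Ideals Defining Nearly Gorenstein Rings\\Are (Almost) Never Powers}
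\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a proper graded ideal of height at least two in a positively graded polynomial ring $S$ over an arbitrary field, and let $k\geq2$. We prove that $S/I^k$ is nearly Gorenstein if and only if $I$ is the graded maximal ideal and $k=2$. For $k\geq3$ this settles a conjecture of Miyashita in positive characteristic. The case of squares is new in characteristic zero as well. We also bound the order of the canonical trace ideal of an Artinian ring $S/I^k$ from below, in any characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $\kk$ be a field of any characteristic. We grade $S=\kk[x_1,\ldots,x_n]$ by positive integers $d_i=\deg x_i$ with $d_1\leq\cdots\leq d_n$, and put $\m=(x_1,\ldots,x_n)$. For a graded quotient $R$ of $S$, we write $\m_R=\m R$ and denote the canonical module by $\omega_R$. The sum of the images of all $R$-linear maps $\omega_R\to R$ is the \emph{canonical trace ideal} $\tr_R(\omega_R)$. A Cohen--Macaulay ring $R$ is Gorenstein exactly when this ideal is $R$, and it is called \emph{nearly Gorenstein} when this ideal contains $\m_R$ (see \cite{HHS}).

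A theorem of Huneke \cite[Theorem~2]{Huneke} says that $T/JJ'$ is not Gorenstein if $J$ and $J'$ are proper ideals of height at least two in an unramified regular local ring $T$. Miyashita \cite[Question~1.1]{Miyashita} asked whether $S/I^k$ can be nearly Gorenstein when $I$ is graded of height at least two and $k\geq3$. The answer given there is negative in positive dimension, and also in characteristic zero. The latter comes from the second main theorem of \cite{Miyashita}: if $\operatorname{char}\kk=0$ and $R=S/I^k$ is Cohen--Macaulay, then
\begin{equation}\label{eq:miyashita}
\tr_R(\omega_R)\subseteq\m_R^{k-1}.
\end{equation}
The Artinian case in positive characteristic was left as \cite[Conjecture~3.3]{Miyashita}. For $k=2$, the inclusion \eqref{eq:miyashita} does not decide which of the rings $S/I^2$ are nearly Gorenstein. Our main result settles both points.

\begin{maintheorem}\label{thm:main}
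Let $I\subsetneq S$ be a graded ideal of height at least two, and let $k\geq2$. Then $S/I^k$ is nearly Gorenstein if and only if $I=\m$ and $k=2$.
\end{maintheorem}

This completes the list of nearly Gorenstein rings defined by powers of graded ideals (Corollary~\ref{cor:list}). The statement does not extend to products, even to those lying in a high power of $\m$ (Example~\ref{ex:product}).

Derivatives were applied to powers of ideals by Herzog and Huneke \cite{HH}, and the proof of \eqref{eq:miyashita} rests on a characteristic zero result of this kind due to Maleki \cite{Maleki}. We also use derivatives, but we apply them to the inverse system of $I^k$ and allow Hasse derivatives of every order. The first nonzero Hasse derivative of an element killed by $I$ is killed by $I^2$, so it belongs to the canonical module of $S/I^k$. For a suitable element, the nearly Gorenstein property forces this derivative to vanish, which is a contradiction.

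We do not prove \eqref{eq:miyashita} in positive characteristic in general. Our second result gives it for Artinian rings with $I\subseteq\m^2$ and $k\geq2n-1$, and improves on it for larger $k$.

\begin{maintheorem}\label{thm:order}
Let $n\geq2$, let $I\subseteq\m^e$ be a graded $\m$-primary ideal, and let $k>n$. Then $R=S/I^k$ satisfies $\tr_R(\omega_R)\subseteq\m_R^{e(k-n)}$.
\end{maintheorem}

\section{Inverse systems and canonical trace ideals}\label{sec:inverse}

This section describes the low degrees of the canonical module of an Artinian nearly Gorenstein ring. We assume $n\geq2$ and begin with notation.

Let $E=\bigoplus_j E_j$, where $E_j=\Hom_\kk(S_{-j},\kk)$, with the action $(g\Psi)(h)=\Psi(gh)$. This is the graded injective hull of $\kk$. It vanishes in positive degrees, and its socle $E_0$ lies in every nonzero graded submodule. Let $A$ be a graded $\m$-primary ideal and $R=S/A$. Then $\omega=0:_EA$ is the canonical module of $R$. It has the same length as $R$, its annihilator is $A$, and $\Hom_R(\omega,\omega)=R$. Let $N$ be the least degree of a nonzero element of $A$. We identify $R_j$ with $S_j$ for $j<N$. Thus a homogeneous equation of degree less than $N$ in $R$ is an equation of polynomials.

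Let $\varphi\in\Hom_R(\omega,R)$ and $\Psi\in\omega$. The endomorphism $\eta\mapsto\varphi(\eta)\Psi$ of $\omega$ is multiplication by a unique element $\varphi^*(\Psi)\in R$ (this device is used in \cite{HV}; see also \cite{Ananthnarayan}). The map $\varphi^*$ is $R$-linear and $\varphi^{**}=\varphi$. If $\varphi$ is homogeneous, then $\varphi^*$ is homogeneous of the same degree. For $\eta,\Psi\in\omega$ and $\psi\in\Hom_R(\omega,R)$ we have
\begin{align}
\varphi(\eta)\,\Psi&=\varphi^*(\Psi)\,\eta,\label{eq:transpose}\\
\varphi(\eta)\,\psi(\Psi)&=\varphi^*(\Psi)\,\psi(\eta).\label{eq:rankone}
\end{align}
The first equation is the definition, and the second follows by applying $\psi$.

\begin{lemma}\label{lem:injective}
Suppose that $A\subseteq\m^3$ and $\tr_R(\omega)=\m_R$. Let $\varphi\in\Hom_R(\omega,R)$ and $\eta\in\omega$ be homogeneous, with $u=\varphi(\eta)$ nonzero of degree $d_1$.
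\begin{enumerate}
\item We have $\varphi^*(\eta)=u$.
\item If $\Psi\in\omega$ is homogeneous, $\varphi(\Psi)=0$ and $\deg\varphi+\deg\Psi+d_n<N$, then $\m\Psi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:rankone} we have $u^2=\varphi^*(\eta)u$. This equation has degree $2d_1<N$, so (i) holds.

The ideal $\m_R$ is generated by elements $u'=\psi(\eta')\notin\m_R^2$ with $\psi$ and $\eta'$ homogeneous. For (ii) it suffices to show that each such $u'$ kills $\Psi$. By \eqref{eq:rankone} we have $uu'=\varphi^*(\eta')\psi(\eta)$. The left side is not in $\m_R^3$ because $A\subseteq\m^3$, and both factors on the right are in $\m_R$. Hence $\psi(\eta)\notin\m_R^2$, so $\psi(\eta)$ has degree at most $d_n$. It follows that $\deg\psi\leq\deg\varphi+d_n-d_1$. Now (i) and \eqref{eq:rankone}, applied to $\varphi^*$ and $\psi^*$, give
\[
u\,\psi^*(\Psi)=\varphi^*(\eta)\psi^*(\Psi)=\varphi(\Psi)\psi^*(\eta)=0.
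\]
The degree of this equation is at most $\deg\varphi+\deg\Psi+d_n<N$. Therefore $\psi^*(\Psi)=0$, and $u'\Psi=\psi^*(\Psi)\eta'=0$ by \eqref{eq:transpose}.
\end{proof}

For the standard grading we can say more. In the next proposition, alternative (i) makes $R$ a Teter ring \cite{Teter,HV}, and alternative (ii) makes $R$ weakly almost Gorenstein in the sense of \cite{DKT}.

\begin{proposition}\label{prop:dichotomy}
Suppose that all $d_i$ equal $1$, that $N\geq4$, and that $\tr_R(\omega)=\m_R$. There are homogeneous $\Phi\in E$ and $\theta\in\Hom_R(\omega,R)$ such that, with $G=\ann_S\Phi$, one of the following holds:
\begin{enumerate}
\item $\omega=\m\Phi$, $\ \m A\subseteq G\subseteq A$, and $\theta(x_1\Phi)=x_1$;
\item $\Phi\in\omega$, $\ \m G\subseteq A\subseteq G$, and $\theta(\Phi)=x_1$.
\end{enumerate}
In both cases $A_N\subseteq G$ and $G_j=0$ for $j\leq N-2$. Moreover,
\begin{equation}\label{eq:cyclic}
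\omega_j\subseteq S\Phi\quad\text{for } j\leq\deg\Phi+N-3.
\end{equation}
\end{proposition}

\begin{proof}
Choose homogeneous $\varphi$ and $\eta$ such that $u=\varphi(\eta)$ is a nonzero linear form. Let $V$ be the degree one part of $\varphi^*(\omega)$, and let $V'=\{\psi(\eta):\deg\psi=\deg\varphi\}$. Both are subspaces of $S_1$ containing $u$, by Lemma~\ref{lem:injective}(i).

Let $u'=\psi(\eta')$ be a nonzero linear form, with $\psi$ and $\eta'$ homogeneous. In the equation $uu'=\varphi^*(\eta')\psi(\eta)$, both factors on the right are linear forms. By unique factorization, $u'\in V$ or $u'\in V'$. Such forms $u'$ span $S_1$, so $V+V'=S_1$. If $V'=\kk u$, then $V=S_1$. Otherwise some $\psi(\eta)\in V'$ is not a multiple of $u$. The equation $u\psi(\Psi)=\varphi^*(\Psi)\psi(\eta)$ then shows that $V=\kk u$, so $V'=S_1$.

Suppose $V=S_1$ and put $\theta=\varphi^*$. The image of $\theta$ is $\m_R$, so its kernel has length one and equals $E_0$. Choose $\eta_i$ of the same degree as $\eta$ with $\theta(\eta_i)=x_i$. Since $N\geq4$, we have $\varphi(\m^2\eta)=u\m_R^2\neq0$, and so $\deg\eta\leq-2$. Thus the elements $x_i\eta_j-x_j\eta_i$ of $\ker\theta$ have negative degree and must vanish. Hence $x_i\mapsto\eta_i$ defines a homogeneous map $\m\to E$. It extends to $S$, which gives a homogeneous $\Phi$ with $\eta_i=x_i\Phi$. The submodule $\m\Phi$ of $\omega$ contains $\ker\theta$ and maps onto $\m_R$. Therefore $\omega=\m\Phi$ and $A=G:\m$, which proves (i) and \eqref{eq:cyclic}. As $G_{N-1}=0$, the space $S_{N-1}$ embeds in $E_{\deg\Phi+N-1}$. Comparing dimensions gives $-\deg\Phi\geq2N-2>N$. So $A_N\Phi$, which lies in $E_0$, has negative degree. This proves $A_N\subseteq G$.

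Suppose $V'=S_1$. Put $\Phi=\eta$, choose homogeneous maps $\varphi_i$ with $\varphi_i(\Phi)=x_i$, and let $\theta=\varphi_1$. Applying $\varphi_i$ to $G\Phi=0$ gives $x_iG\subseteq A$, so (ii) holds. Let $\Psi\in\omega$ be homogeneous of degree at most $\deg\Phi+N-3$. By \eqref{eq:transpose} we have $x_i\Psi=\varphi_i^*(\Psi)\Phi$. Applying $\varphi_j^*$ and using Lemma~\ref{lem:injective}(i), we get $x_i\varphi_j^*(\Psi)=x_j\varphi_i^*(\Psi)$. These equations have degree less than $N$, so there is a form $h$ with $\varphi_i^*(\Psi)=x_ih$ for all $i$. Then $\m(\Psi-h\Phi)=0$, and $\Psi\in S\Phi+E_0=S\Phi$.

In both cases $\m G\subseteq A$, which gives $G_j=0$ for $j\leq N-2$.
\end{proof}

We finish the section by recalling how derivatives act on $E$. The grading is arbitrary again. Let $\tau_t$ be the substitution $x_n\mapsto x_n+t$. The \emph{Hasse derivatives} $\partial^{(l)}$ with respect to $x_n$ are defined on $S$ by $\tau_t(g)=\sum_l(\partial^{(l)}g)t^l$. On $E$ we set $(\partial^{(l)}\Psi)(h)=(-1)^l\Psi(\partial^{(l)}h)$, so that $\sum_l(\partial^{(l)}\Psi)t^l=\Psi\circ\tau_{-t}$. On both modules $\partial^{(l)}$ lowers degrees by $ld_n$. The identity $g\,\tau_{-t}(h)=\tau_{-t}(\tau_t(g)h)$ gives the Leibniz rule
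\begin{equation}\label{eq:leibniz}
\partial^{(l)}(g\Psi)=\sum_{j=0}^l(\partial^{(j)}g)\,\partial^{(l-j)}\Psi.
\end{equation}
In the same way $\partial_i=\partial/\partial x_i$ acts on $E$ and satisfies the usual product rule. We have $\partial_n=\partial^{(1)}$.

\begin{lemma}\label{lem:nonconstant}
If $0\neq\Psi\in E$, then $\partial^{(l)}\Psi\neq0$ for some $l\geq1$.
\end{lemma}

\begin{proof}
It is enough to see that every $h\in S$ lies in $\partial^{(l)}S$ for some $l\geq1$. In characteristic zero take $l=1$. In characteristic $p$ we have $h=\partial^{(q)}(x_n^qh)$ for every power $q$ of $p$ that exceeds the degree of $h$ in $x_n$.
\end{proof}

\section{Powers and Hasse derivatives}\label{sec:powers}

This section contains the proof of Theorem~\ref{thm:main}. Until that proof, we assume that $n\geq2$, that $I$ is graded and $\m$-primary, and that $k\geq2$. We use the notation of Section~\ref{sec:inverse} with $A=I^k$. Ideals that are not contained in $\m^2$ can be handled directly.

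\begin{lemma}\label{lem:linear}
If $I\not\subseteq\m^2$ and $R$ is nearly Gorenstein, then $I=\m$. If $I=\m$, then $\tr_R(\omega)=\m_R^{k-1}$.
\end{lemma}

\begin{proof}
Take a homogeneous $z\in I\setminus\m^2$. It can replace one of the variables, so $S=S'[z]$, where $S'$ is the polynomial ring in the other variables. Let $\m'=\m\cap S'$ and $B=I\cap S'$. Then $I=zS+BS$, and
\[
R=\bigoplus_{j=0}^{k-1}(S'/B^{k-j})z^j,\qquad \omega=\bigoplus_{j=0}^{k-1}\omega^{(j)},
\]
where $\omega^{(j)}$ is dual to the $j$th summand of $R$. Here $z\omega^{(0)}=0$, and $B^{k-1}\omega^{(j)}=0$ for $j\geq1$. Let $\varphi\in\Hom_R(\omega,R)$ and $\Psi\in\omega^{(j)}$, and let $s\in S'$ represent the coefficient of $z^0$ in $\varphi(\Psi)$. If $j=0$, then $s\in B^{k-1}\subseteq B$. If $j\geq1$, then $sB^{k-1}\subseteq B^k$. So the nearly Gorenstein property gives $\m'B^{k-1}\subseteq B^k$.

If $B\neq\m'$, some nonzero linear functional on $\m'/\m'^2$ vanishes on $B$. It defines a homomorphism $S'\to\kk[t]$ under which $\m'$ extends to $(t)$ and $B$ extends to $(t^e)$ with $e\geq2$. This contradicts $\m'B^{k-1}\subseteq B^k$. Hence $I=\m$.

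Now let $I=\m$. The module $\omega$ is generated by the elements $\eta_\alpha$ dual to the monomials $x^\alpha$ with $|\alpha|=k-1$. We have $x_1\eta_\alpha=0$ if $\alpha_1=0$. Otherwise $x_1\eta_\alpha=x_2\eta_\beta$, where $x^\beta=x^\alpha x_2/x_1$. For any $\varphi\in\Hom_R(\omega,R)$, induction on $\alpha_1$ shows that $\varphi(\eta_\alpha)\in0:_Rx_1=\m_R^{k-1}$. Conversely, $\m_R^{k-1}$ is the socle of $R$, so it is covered by maps $\omega\to\kk\to R$.
\end{proof}

For the next two propositions, suppose that $I\subseteq\m^2$ and that $R$ is nearly Gorenstein. We aim for a contradiction. We have $A\subseteq\m^4$, and $\tr_R(\omega)=\m_R$ because $R$ is not Gorenstein by Huneke's theorem. Choose a nonzero $f\in I$ that is homogeneous of least degree $a$. Then $a\geq2d_1$ and $N=ka$.

We write $f=f_0f_1$ as follows. If $d_1=d_n$, put $f_0=1$ and $f_1=f$. If $d_1<d_n$, let $f_1$ be the product, with multiplicities, of the irreducible factors of $f$ that involve $x_n$. In either case $f_0$ does not involve $x_n$. If $f_1=1$, put $c=1$. Otherwise let $b$ be the least degree in which $I$ has an element not divisible by $f_1$, and let $c$ be a greatest common divisor of $f_1$ and all elements of $I_b$. Put
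\[
f'=f_1/c,\qquad w=cf^{k-1},\qquad g'=g/c\quad\text{for }g\in I_b.
\]
If $f_1\neq1$, then $f'$ is not constant, and no irreducible factor of $f'$ divides every $g'$. Also, for $f_1\neq1$,
\begin{equation}\label{eq:divisible}
cf_1^{k-1}\text{ divides every element of }A_j\quad
\begin{cases}\text{if }j<b+(k-1)a,\text{ and}\\ \text{if }j=b+(k-1)a\text{ and }b>a.\end{cases}
\end{equation}
Indeed, $A_j$ is spanned by products of $k$ homogeneous elements of $I$. In the first case every factor has degree less than $b$. In the second case at most one factor has degree $b$, and the others have smaller degree.

The main step is the following.

\begin{proposition}\label{prop:key}
Let $\varphi\in\Hom_R(\omega,R)$ and $\eta\in\omega$ be homogeneous. Assume that $u=\varphi(\eta)$ is nonzero of degree $d_1$ and does not involve $x_n$, and that $\deg w+d_1<N$. Then $d_1=d_n$ and $\partial_n(w\eta)\neq0$.
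\end{proposition}

\begin{proof}
The element $\varphi(w\eta)=uw$ has degree less than $N$, so $w\eta\neq0$. By Lemma~\ref{lem:nonconstant} there is a least $l\geq1$ such that $\Psi=\partial^{(l)}(w\eta)$ is nonzero. We have to prove that $ld_n=d_1$. Suppose instead that $ld_n>d_1$.

By \eqref{eq:leibniz} and the minimality of $l$, we have
\[
y\Psi=-(\partial^{(l)}y)\,w\eta\qquad\text{for all }y\in\ann_S(w\eta).
\]
Since $w\in I^{k-1}$, the ideal $I$ kills $w\eta$. Hence $I^2\Psi=0$, and so $\Psi\in\omega$. Put $h=\varphi(\Psi)$. Its degree is $\deg w+d_1-ld_n<N$, so we regard $h$ as a polynomial. Applying $\varphi$ to the last display gives
\begin{equation}\label{eq:relation}
yh+uw\,\partial^{(l)}y\in A\qquad\text{for all }y\in\ann_S(w\eta).
\end{equation}
We may take $y=f_0f'$, since $f_0f'w=f^k$. The element in \eqref{eq:relation} then has degree $N+d_1-ld_n<N$, so it is zero. Cancelling $f_0$, we obtain
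\begin{equation}\label{eq:h}
f'h=-uw\,\partial^{(l)}f'.
\end{equation}

We claim that $\partial^{(l)}f'=0$. This is clear if $f_1=1$. Otherwise let $g\in I_b$. We may take $y=g'$ in \eqref{eq:relation}, since $g'w=gf^{k-1}$. The resulting element $\beta=g'h+uw\,\partial^{(l)}g'$ of $A$ has degree $b+(k-1)a+d_1-ld_n$. So $cf_1^{k-1}$ divides $\beta$ by \eqref{eq:divisible}. On the other hand, \eqref{eq:h} gives
\[
f'\beta=cf_1^{k-1}\cdot uf_0^{k-1}\bigl(f'\,\partial^{(l)}g'-g'\,\partial^{(l)}f'\bigr).
\]
Thus $f'$ divides $uf_0^{k-1}g'\,\partial^{(l)}f'$ for every $g\in I_b$, and therefore $f'$ divides $uf_0^{k-1}\partial^{(l)}f'$. Neither $u$ nor $f_0$ involves $x_n$, and $\partial^{(l)}$ lowers the degree in $x_n$. This proves the claim.

Now $h=0$ by \eqref{eq:h}. Moreover $\deg\varphi+\deg\Psi+d_n\leq\deg w+d_1<N$, so Lemma~\ref{lem:injective}(ii) gives $\Psi\in E_0$. But $\Psi$ is nonzero of degree $\deg(w\eta)-ld_n<0$, a contradiction.
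\end{proof}

When $d_1=d_n$, it remains to deal with derivatives of order one. In this case we rescale the grading so that all $d_i$ equal $1$. Then $a\geq2$, $N\geq4$ and $f=cf'$.

\begin{proposition}\label{prop:firstorder}
Suppose that all $d_i$ equal $1$, and let $\Phi$ be as in Proposition~\ref{prop:dichotomy}. Then $\deg w\leq N-2$ and $\partial_i(w\Phi)=0$ for all $i$.
\end{proposition}

\begin{proof}
Let $G=\ann_S\Phi$ and $W=I_a$. Then $A_N=W^k$, the span of the products of $k$ elements of $W$. We distinguish two cases.

\smallskip
\emph{Case 1: $G_{N-1}=0$.} Fix $i$, and put $v=f^{k-1}$. For $y\in A$ we have
\[
y\,\partial_i(v\Phi)=\partial_i(yv\Phi)-(\partial_iy)v\Phi.
\]
Here $\partial_iy\in\m I^{k-1}$ because $I\subseteq\m^2$. So both $yv$ and $(\partial_iy)v$ lie in $\m A\subseteq G$, and $\partial_i(v\Phi)\in\omega$. Since $(k-1)a-1\leq N-3$, we can write $\partial_i(v\Phi)=h\Phi$ with $h$ homogeneous, by \eqref{eq:cyclic}. For a form $g\in I$ put $\beta_g=gh+v\,\partial_ig$, so that $\beta_g\Phi=\partial_i(gv\Phi)$.

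If $g\in W$, then $gv\in A_N\subseteq G$, so $\beta_g\in G_{N-1}=0$. For arbitrary $g$ we have $\m\beta_g\subseteq A$. In alternative (ii) of Proposition~\ref{prop:dichotomy}, this holds because $gv\in G$ and hence $\beta_g\in G$. In alternative (i), differentiating $x_jgv\Phi=0$ gives $x_j\beta_g+gv\,\partial_ix_j\in G\subseteq A$.

The equation $\beta_f=0$ gives $h=-f^{k-2}\partial_if$. It follows that for $g\in I_b$,
\[
f'\beta_g=w\,(f'\,\partial_ig'-g'\,\partial_if').
\]
If $b=a$, then $\beta_g=0$. If $b>a$, then $w$ divides $x_1\beta_g$ and $x_2\beta_g$ by \eqref{eq:divisible}. In either case $w$ divides $\beta_g$. So $f'$ divides $g'\,\partial_if'$ for every $g\in I_b$, and hence $\partial_if'=0$. Consequently
\[
\partial_i(w\Phi)=(v\,\partial_ic+ch)\Phi=-c^2f^{k-2}(\partial_if')\Phi=0.
\]
The form $f'$ is not constant and all its partial derivatives vanish. Thus $\deg f'\geq2$, and $\deg w=N-\deg f'\leq N-2$.

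\smallskip
\emph{Case 2: $G_{N-1}\neq0$.} Alternative (ii) must hold, so $A\subseteq G$ and $S_1G_{N-1}\subseteq W^k$. Choose $0\neq r\in G_{N-1}$. Each quotient $x_i/x_1=(x_ir)/(x_1r)$ belongs to the field
\[
L=\kk(g/f:g\in W).
\]
In particular $\dim W\geq2$, so $b=a$ and $c$ is a greatest common divisor of the elements of $W$.

We first exclude $n=2$. In that case the Gorenstein ideal $G$ is a complete intersection (see \cite[Corollary~21.20]{Eisenbud}), say $G=(r,r')$ with $\deg r'\geq N-1$. Thus $\dim W^k\leq\dim G_N\leq4$. Counting leading monomials gives $\dim W^k\geq k(\dim W-1)+1$, so $\dim W=2$. Write $W=\kk cf'\oplus\kk cg'$ with $f'$ and $g'$ coprime. Then $\deg f'=[\kk(x_2/x_1):L]=1$, so $\deg c=a-1\geq1$. Since $c$ divides every element of $S_1G_{N-1}$, it divides every element of $G_{N-1}$. As $r$ and $r'$ are coprime, $c$ does not divide $r'$, and so $\deg r'\geq N$. The elements of $G_N$ divisible by $c$ are therefore those of $S_1r$. This gives $\dim W^k\leq2$, contrary to $\dim W^k\geq k+1$.

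So $n\geq3$. For $g\in W$, the element $g\Phi$ is killed by $I^{k-1}$, and $\partial_iA\subseteq I^{k-1}$. Hence $\partial_i(g\Phi)\in\omega$. By \eqref{eq:cyclic} and $G_{a-1}=0$, there are linear maps $h_i\colon W\to S_{a-1}$ with
\[
\partial_i(g\Phi)=h_i(g)\Phi.
\]
For $y\in W$ put $H_i(y)=f^{k-2}h_i(y)+y\,\partial_i(f^{k-2})$, so that $\partial_i(yf^{k-2}\Phi)=H_i(y)\Phi$. Applying $\partial_j$ to $gyf^{k-2}\Phi=0$ gives
\[
(\partial_jg)\cdot yf^{k-2}\Phi+H_j(y)\cdot g\Phi=0.
\]
Now apply $\partial_i$. Since $G_{N-2}=0$, we obtain the polynomial identity
\begin{equation}\label{eq:second}
yf^{k-2}\,\partial_i\partial_jg+H_i(y)\,\partial_jg+g\,\partial_iH_j(y)+H_j(y)h_i(g)=0\qquad(g,y\in W).
\end{equation}

Let $K$ be the fraction field of $S$, and let $U$ be the kernel of the multiplication map $W\otimes_\kk K\to K$. Extend the maps $\partial_j|_W$ and $h_j$ to $K$-linear maps $\delta_j,h_j\colon W\otimes_\kk K\to K$. Write $\delta=(\delta_1,\ldots,\delta_n)$ and $\mathbf h=(h_1,\ldots,h_n)$. The left side of \eqref{eq:second} is $\kk$-bilinear in $(g,y)$, so its $K$-bilinear extension is zero. On $U\times U$, the terms having $g$ or $y$ as a factor vanish. After cancelling $f^{k-2}$, we are left with
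\[
h_i(\zeta)\,\delta_j(\xi)+h_j(\zeta)\,h_i(\xi)=0\qquad(\xi,\zeta\in U,\ 1\leq i,j\leq n).
\]
If $\mathbf h(\zeta)\neq0$ for some $\zeta\in U$, these equations show that $\delta(U)\subseteq K\mathbf h(\zeta)$. However, $U$ contains $\xi_g=g\otimes1-f\otimes(g/f)$, and $\delta(\xi_g)$ is $f$ times the gradient of $g/f$. By the chain rule, $\delta(U)$ contains the gradient of every element of $L$. The gradients of $x_2/x_1$ and $x_3/x_1$ are linearly independent. Hence $\mathbf h(U)=0$. Evaluating at $\xi_g$ gives
\begin{equation}\label{eq:proportional}
f'h_i(g)=g'h_i(f)\qquad(g\in W).
\end{equation}

Finally, apply $\partial_i$ to $f'\cdot g\Phi=g'\cdot f\Phi$. By \eqref{eq:proportional} we get
\[
c\,(g'\,\partial_if'-f'\,\partial_ig')\in G.
\]
This form has degree $2a-1-\deg c$. It is nonzero for some $g$ and $i$, since some $g/f$ has nonzero gradient. So $2a-1-\deg c\geq N-1=ka-1$, which forces $k=2$ and $\deg c=0$. We may take $c=1$, and then $w=f'=f$. By \eqref{eq:proportional}, $f$ divides $h_i(f)$, which has degree $a-1$. Thus $\partial_i(w\Phi)=0$. Also $\deg w=a\leq N-2$.
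\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ring $S/\m^2$ is nearly Gorenstein by Lemma~\ref{lem:linear}. Conversely, let $R=S/I^k$ be nearly Gorenstein. The case $\dim R>0$ is excluded in \cite[Corollary~2.2]{Miyashita}: the localization of $R$ at a minimal prime would be Gorenstein, against Huneke's theorem. So $I$ is $\m$-primary and $n\geq2$. If $I\not\subseteq\m^2$, then Lemma~\ref{lem:linear} gives $I=\m$ and $k=2$. Suppose that $I\subseteq\m^2$, and use the notation above.

Assume first that $d_1<d_n$. Since $\tr_R(\omega)=\m_R$, there are homogeneous $\varphi$ and $\eta$ such that $u=\varphi(\eta)$ is nonzero of degree $d_1$. For degree reasons $u$ does not involve $x_n$. We have $\deg w=N-\deg(f_0f')$. If $f_1=1$, then $\deg(f_0f')=a>d_1$. Otherwise $f'$ involves $x_n$, so $\deg(f_0f')\geq d_n>d_1$. Hence $\deg w+d_1<N$, and Proposition~\ref{prop:key} gives a contradiction.

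Assume now that $d_1=d_n$, rescaled to be $1$. Take $\Phi$ and $\theta$ from Proposition~\ref{prop:dichotomy}. Put $\eta=x_1\Phi$ in alternative (i) and $\eta=\Phi$ in alternative (ii), so that $\theta(\eta)=x_1$. Proposition~\ref{prop:firstorder} gives $\deg w+1<N$ and $\partial_n(w\eta)=0$. This contradicts Proposition~\ref{prop:key} again.
\end{proof}

We can now remove the restrictions on the characteristic and the exponent from \cite[Corollary~3.2]{Miyashita}.

\begin{corollary}\label{cor:list}
Let $I$ be any nonzero proper graded ideal of $S$, let $k\geq2$, and put $R=S/I^k$. The following are equivalent:
\begin{enumerate}
\item $\m_R\subseteq\tr_R(\omega_R)$;
\item $R$ is nearly Gorenstein;
\item $I$ is principal, or $I=\m$ and $k=2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\dim R>0$, it is shown in \cite[Corollary~3.2]{Miyashita} that (i) and (ii) each hold exactly when $I$ is principal. For $\dim R=0$, the ring is Cohen--Macaulay, so (i) and (ii) agree. If $n=1$, all three conditions hold. If $n\geq2$, apply Theorem~\ref{thm:main}.
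\end{proof}

Products defining Artinian nearly Gorenstein rings appear in \cite[Example~2.4]{Miyashita}. Those ideals contain a quadric. The next example shows that such products can lie in any power of $\m$.

\begin{example}\label{ex:product}
Let $S=\kk[x,y,z]$, $G=(x^d,y^d,z^d)$ with $d\geq2$, and $R=S/\m G$. Let $\Phi,X,Y,Z\in E$ be dual to the monomials $(xyz)^{d-1},x^d,y^d,z^d$. Then $\omega=S\Phi\oplus\kk X\oplus\kk Y\oplus\kk Z$ as a vector space, and $\ann_S\Phi=G$. We have $xX=(yz)^{d-1}\Phi$ and $yX=zX=0$, with the analogous relations for $Y$ and $Z$. These relations show that
\[
g\Phi\mapsto xg,\qquad X\mapsto(yz)^{d-1},\qquad Y\mapsto0,\qquad Z\mapsto0
\]
defines an $R$-linear map $\omega\to R$. So $x\in\tr_R(\omega)$, and by symmetry $R$ is nearly Gorenstein.
\end{example}

\section{Orders of canonical trace ideals}\label{sec:orders}

In this section we deduce Theorem~\ref{thm:order} from the Brian\c{c}on--Skoda theorem. We need it in the following form, due to Lipman and Sathaye \cite{LS}: an ideal $J$ in a regular local ring of dimension $n$ satisfies $\overline{J^{j+n-1}}\subseteq J^j$ for all $j\geq1$. The idea of restricting to a general line is taken from the proof of \eqref{eq:miyashita} in \cite{Miyashita}. We write $\ord$ for the $\m$-adic order.

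\begin{proof}[Proof of Theorem~\ref{thm:order}]
After extending the field, we may assume that $\kk$ is infinite. We may also assume that $e=\ord g$ for an element $g\in I$ of least order. Let $0\neq u\in S$ represent an element of $\tr_R(\omega_R)$. Choose a general $\kk$-linear combination $y$ of the variables. Then $\nu(y)=\nu(\m)$ for each of the finitely many Rees valuations $\nu$ of $IS_\m$ (see \cite[Chapter~10]{HS}), and $y$ does not divide the term of lowest order of $ug$.

If $sy\in I^k$, then $\nu(s)\geq k\nu(I)-\nu(\m)\geq(k-1)\nu(I)$ for all these $\nu$. Hence $s\in\overline{I^{k-1}S_\m}\subseteq I^{k-n}S_\m$. So $I^n$ kills $0:_Ry$, and therefore it kills the dual module $\omega_R/y\omega_R$. Applying all maps $\omega_R\to R$ to the inclusion $I^n\omega_R\subseteq y\omega_R$ gives
\[
ug^n\in yS+I^k.
\]
Choose a point $(c_1,\ldots,c_n)$ at which $y$ vanishes and the term of lowest order of $ug$ does not. The substitution $x_i\mapsto c_it$ kills $y$, preserves the orders of $u$ and $g$, and sends $I^k$ into $(t^{ek})$. Thus $\ord u+en\geq ek$.
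\end{proof}

The coefficient of $k$ in Theorem~\ref{thm:order} is optimal, because $I=\m^e$ gives $\tr_R(\omega_R)=\m_R^{ek-1}$ by Lemma~\ref{lem:linear}. For small $k$, our arguments leave the first part of the following question open. The second part is open as well, since the proof of Theorem~\ref{thm:main} depends on the grading.

\begin{question}
Let $n\geq2$. Does \eqref{eq:miyashita} hold for every graded $\m$-primary ideal $I$ and every $k\geq2$ when $\operatorname{char}\kk>0$? Does Theorem~\ref{thm:main} hold for arbitrary ideals in a regular local ring?
\end{question}

\end{document}
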